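# Robust Inference for Cox Regression Models in Proportional Dimension: Efficiency and a Sharp Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inference on the pseudo-true parameter of a Cox working model when the number of covariates $p$ is proportional to the sample size $n$. No model is assumed for the hazard or the censoring, nothing is sparse, and the covariates have an unknown sub-Gaussian law. In this regime the sandwich formula of Lin and Wei (1989) must be replaced by a nonlinear matrix equation. The sample size at which this equation becomes solvable is a sharp threshold for locally uniform root-$n$ estimation. Above the threshold, the minimal solution gives the local minimax variances of almost all coefficients, and these variances stay bounded as the threshold is approached. For $p/n$ below a constant, we construct a polynomial-time estimator that attains the bound, is asymptotically normal, and has a consistent variance estimator.

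**Keywords:** Cox regression, higher-order influence functions, local minimax risk, misspecification, phase transition, proportional asymptotics

## 1 Introduction

Clinical and genomic studies often record a number of patient characteristics comparable to the number of patients. Time-to-event outcomes in such studies are usually analyzed with the model of Cox (1972), although it is seldom believed to hold exactly. In fixed dimension this practice is well understood. The partial likelihood estimator converges to a pseudo-true parameter $\beta_0$ (Struthers and Kalbfleisch, 1986), and a sandwich variance gives valid intervals for it (Lin and Wei, 1989).

Kong, Yu, Zhang and Cheng (2018) extended this robust inference to high dimension with a de-sparsified Lasso. Related Lasso-based methods are given by Fang et al. (2017), Yu et al. (2021) and Xia et al. (2023). Kong et al. require $\beta_0$ to have $o(\sqrt n/\log p)$ nonzero entries and the inverse information to be sparse. As they point out, misspecification can make $\beta_0$ dense even when the true hazard involves few covariates. This leaves open how many covariates robust inference can tolerate without sparsity, and at what cost in variance.

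Two lines of work bear on this question. Bias correction gives root-$n$ inference for smooth estimating equations when $p^{3/2}\ll n$ (Lin et al., 2024). Higher-order corrections (Koltchinskii and Li, 2023) reach $p\log^2n=o(n)$ for linear projection parameters (Chang and Kuchibhotla, 2026). These results stop short of $p\asymp n$. Proportional asymptotics for logistic regression (Sur and Candès, 2019) and Cox regression (Coolen et al., 2017; Ye et al., 2022) do cover $p\asymp n$, but they rely on Gaussian covariates and on a model for the response.

We show that the answer is governed by the equation
$$
W=\Sigma^{-1}\,\mathbb E\Big[vv^T+w^2\{\exp(X^TWX/n)-1\}XX^T\Big]\,\Sigma^{-1}. \tag{1}
$$
Here $\Sigma$ is the information matrix, $v$ is the Lin–Wei score and $w$ is the Cox–Snell residual. The first term is the classical sandwich. Equation (1) is solvable exactly when $n\ge n_c$, where $n_c\asymp p$. Above $n_c$, root-$n$ estimation is possible uniformly on a fixed neighborhood of the data distribution, and the diagonal of the minimal solution gives the optimal variances of almost all coefficients. Below $n_c$ it is impossible. For $p\le\kappa_0n$ we give efficient confidence intervals that are valid uniformly over our whole class of distributions.

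The main device is to perturb the data distribution by complex Gaussian noise. The Cox equations are holomorphic, so this bounds the influence functions of all orders at once (Robins et al., 2008), with no logarithmic loss. It also yields a recursion for their variances whose sum is (1). The lower bound turns the inequality of Bhattacharyya (1946) into a minimax statement through a prior built on trees.

Several ingredients are borrowed. Polynomial approximation followed by U-statistics is used for linear and generalized linear models by Kong and Valiant (2018) and Chen et al. (2024). Complex ridge parameters appear in the recent work of Lu (2026) on correctly specified linear models. Our conformal map comes from Barvinok (2016), and our algorithm uses color coding (Alon et al., 1995; Hopkins and Steurer, 2017).

Our results complement those of Kong et al., which allow $p\gg n$ under sparsity. They have two main limitations. Between $\kappa_0n$ and the threshold, the attaining estimator uses the center of the neighborhood. The exponent in the running time can also be large, so the algorithm is of theoretical interest.

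## 2 Robust analytic continuation estimator

Let $Z_1,\dots,Z_n$ be independent copies of $Z=(Y,\Delta,X)$ with law $P$. Here $Y\in[0,1]$ is the observed time, $\Delta$ is the failure indicator and $X\in\mathbb R^p$. The working model is $\lambda(t\mid X)=\lambda(t)\exp(X^T\beta)$. It need not hold, and censoring need not be independent. We estimate $a^T\beta_0$ for a unit vector $a$, for example a coordinate vector $e_j$.

Divide $[0,1]$ into $m=\lceil n^{2/3}\rceil$ equal intervals $I_l$ with left endpoints $t_l$. Put $R_l=1(Y\ge t_l)$ and $N_l=\Delta1(Y\in I_l)$. For $\theta=(\beta,\lambda)$, of dimension $d=p+m$, let $\Lambda_\lambda(Y)=\sum_l\lambda_lR_l$ and
$$
\psi(Z;\theta)=\Big(X\{\Delta-e^{X^T\beta}\Lambda_\lambda(Y)\},\ \big(N_l-\lambda_lR_le^{X^T\beta}\big)_{l\le m}\Big).
$$
Eliminating $\lambda$ from $P\psi(\theta)=0$ gives the population partial likelihood equation for grouped times. Call its solution $\beta^m(P)$.

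For a measure $\nu$, consider the ridge path
$$
(1-\gamma)\theta=\gamma\,\nu\psi(\theta). \tag{2}
$$
Iterating (2) from $\theta=0$ defines a formal power series $\theta(\gamma;\nu)$. Its $k$-th coefficient is a polynomial in $\nu$ of degree at most $k$, that is, a sum of integrals of known kernels against $\nu^j$, $j\le k$. We want the value at $\gamma=1$, where the series may diverge. We therefore substitute
$$
\gamma=\varphi(\zeta)=-\alpha\log\{1-(1-e^{-1/\alpha})\zeta\},\qquad \varphi(0)=0,\quad\varphi(1)=1,
$$
with a small constant $\alpha>0$. Put $r=(1-e^{-1-1/\alpha})/(1-e^{-1/\alpha})>1$ and $L=\lceil\log n/\log r\rceil$. Writing $[\zeta^k]$ for the coefficient of $\zeta^k$, define
$$
Q(\nu)=\sum_{k\le L}[\zeta^k]\,a^T\beta(\varphi(\zeta);\nu).
$$
For a polynomial $Q$, let $\mathcal U[Q]$ be the U-statistic that is unbiased for $Q(P)$. It replaces each integral against $P^j$ by the average over $j$-tuples of distinct observations. Our estimator and its robust variance estimator are
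$$
\widehat b=\mathcal U[Q],\qquad \widehat\sigma^2=n\{\mathcal U[Q]^2-\mathcal U[Q^2]\}. \tag{3}
$$
The second formula is the unbiased variance estimator of a U-statistic (Wang and Lindsay, 2014). No preliminary estimator of $\beta_0$ is needed.

## 3 Theoretical properties

### 3.1 Pseudo-true Parameter and Sandwich Equation

Let $\mu_j(t;\beta)=\mathbb E\{1(Y\ge t)X^{\otimes j}e^{X^T\beta}\}$ and $F(t)=P(Y\le t,\Delta=1)$. The pseudo-true parameter $\beta_0=\beta_0(P)$ minimizes the convex function
$$
l(\beta)=-\mathbb E(\Delta X^T\beta)+\int\log\mu_0(t;\beta)\,dF(t).
$$
Put $\Sigma=\nabla^2l(\beta_0)$, $\bar x(t)=\mu_1(t;\beta_0)/\mu_0(t;\beta_0)$ and $\Lambda_0(t)=\int_0^tdF(s)/\mu_0(s;\beta_0)$. Define
$$
w=e^{X^T\beta_0}\Lambda_0(Y),\qquad v=\Delta\{X-\bar x(Y)\}-e^{X^T\beta_0}\int_0^Y\{X-\bar x(t)\}\,d\Lambda_0(t).
$$
The Lin–Wei variance is $\Omega=\Sigma^{-1}\mathbb E(vv^T)\Sigma^{-1}$. The following assumptions, with a fixed constant $K$, are in force throughout.

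**Assumption 1.** $\mathbb E\exp\{(u^TX)^2/K^2\}\le2$ for every unit vector $u$.

**Assumption 2.** $P(Y=1)\ge1/K$, and $F$ has a density bounded by $K$.

**Assumption 3.** $\beta_0$ exists and has Euclidean norm at most $K$.

**Assumption 4.** The eigenvalues of $\Sigma$ and $\mathbb E(vv^T)$ are at least $1/K$.

Assumption 1 requires neither independent coordinates nor concentration of quadratic forms. Assumption 2 concerns only the marginal law of $(Y,\Delta)$. Assumption 3 keeps the variance of the risk score bounded. All limits are along arbitrary sequences $(p,P,a)$, so they are uniform.

Define
$$
\mathcal S(V)=\Omega+\Sigma^{-1}\mathbb E\{w^2(e^{X^TVX}-1)XX^T\}\Sigma^{-1},
$$
so that (1) reads $W=\mathcal S(W/n)$. Let $V(t)=\sum_{k\ge1}t^kV_k$ be the formal solution of $V=t\mathcal S(V)$. Let $n_c$ be the infimum of the real numbers $n>0$ for which (1) has a solution $W\succeq0$.

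**Theorem 1.** *There are $c,C,p_0>0$, depending only on $K$, such that for $p\ge p_0$ we have $cp\le n_c\le Cp$, and (1) is solvable if and only if $n\ge n_c$. In that case $W=nV(1/n)$ is the minimal solution, and*
$$
\Omega\preceq W\preceq\Omega+C(p/n)I,\qquad p^{-1}\operatorname{tr}(W-\Omega)\ge cp/n .
$$

In particular, $W$ is bounded even at $n=n_c$. This differs from least squares, whose variance grows like $1/(1-p/n)$.

**Example 1.** Let $X$ be uniform on $\{-1,1\}^p$ and independent of an exponential failure time censored at $1$. Put $\pi=P(\Delta=1)$. Then $\beta_0=0$, $\Sigma=\pi I$, $\Omega=I/\pi$, and $m_2:=\mathbb Ew^2=2\{\pi+(1-\pi)\log(1-\pi)\}$. Each $V_k$ is a multiple of $I$, so $W=\omega I$, and
$$
\omega=\frac{\pi+m_2(e^{\omega p/n}-1)}{\pi^2},\qquad \frac p{n_c}=\max_{y>0}\frac{\pi^2y}{\pi+m_2(e^y-1)}. \tag{4}
$$

### 3.2 Asymptotic Distribution

The $k$-th order influence function $f_k(z_1,\dots,z_k)$ is the mixed derivative $\partial_{u_1}\cdots\partial_{u_k}$ at $0$ of $a^T\beta^m\{P+\sum_iu_i(\delta_{z_i}-P)\}$. Put
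$$
s_k(a)=\frac{\mathbb Ef_k(Z_1,\dots,Z_k)^2}{k!\,n^{k-1}},\qquad \sigma_n^2(a)=\sum_{1\le k\le\log\log n}s_k(a).
$$

**Lemma 1.** *We have $s_1(a)=a^T\Omega a+o(1)$, and $s_k(a)\le C(Cd/n)^{k-1}$ for $k\le d/2$.*

**Theorem 2.** *There are $\alpha,\kappa_0>0$, depending only on $K$, such that if $p\le\kappa_0n$, then $c\le\sigma_n^2(a)\le C$ for large $n$, and*
$$
n\mathbb E(\widehat b-a^T\beta_0)^2=\sigma_n^2(a)+o(1),\qquad \widehat\sigma^2=\sigma_n^2(a)+o_P(1),\qquad \frac{\sqrt n(\widehat b-a^T\beta_0)}{\widehat\sigma}\xrightarrow{d}\mathcal N(0,1).
$$
*The same conclusions hold for a randomized version of (3) computed in $n^{C}$ arithmetic operations.*

Theorem 1 of Kong et al. (2018) gives a design condition under which irrelevant covariates have $\beta_{0j}=0$. Under that condition, Theorem 2 gives a valid test of no effect even when the number of relevant covariates is proportional to $n$.

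### 3.3 Efficiency and the Sharp Threshold

For small $\varepsilon>0$, define the local minimax risk
$$
\mathcal R_n(a,\varepsilon)=\inf_{\widehat T}\ \sup_{P':\ |dP'/dP-1|\le\varepsilon}\ n\,\mathbb E_{P'}\{\widehat T-a^T\beta_0(P')\}^2 .
$$
The neighborhood does not shrink with $n$, and the estimator $\widehat T$ may depend on $P$. Lemma 2 shows that every order of the expansion contributes to this risk. Lemma 3 connects the orders with (1).

**Lemma 2.** *If $p=O(n)$, then $\mathcal R_n(a,\varepsilon)\ge\sum_{k\le k_0}s_k(a)-o(1)$ for every fixed $k_0$ and $\varepsilon$.*

**Lemma 3.** *Let $p\asymp n$.*

*(i) For each fixed $k$, $p^{-1}\sum_j|s_k(e_j)-n^{1-k}(V_k)_{jj}|\to0$.*

*(ii) If $n\ge(1+\eta)n_c$ for a fixed $\eta>0$, then $s_k(a)\le C(1+\eta)^{-k/2}$ for all $k\le c\log n$.*

**Theorem 3.** *Let $p\asymp n$ and fix $\eta\in(0,1)$.*

*(i) If $n\ge(1+\eta)n_c$, then $\sup_a\sigma_n^2(a)=O(1)$, and*
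$$
\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\ \sup_a|\mathcal R_n(a,\varepsilon)-\sigma_n^2(a)|=0,\qquad \frac1p\sum_{j=1}^p|\sigma_n^2(e_j)-W_{jj}|\to0 .
$$

*(ii) If $n\le(1-\eta)n_c$, then $p^{-1}\sum_j\mathcal R_n(e_j,\varepsilon)\to\infty$ for every fixed $\varepsilon>0$.*

**Corollary 1.** *If $p\le\kappa_0n$, then $\widehat b$ is efficient, in the sense that $\mathcal R_n(a,\varepsilon)\ge\sigma_n^2(a)-o(1)$ for every $\varepsilon$. If $p=o(n)$, then $\sigma_n^2(a)=a^T\Omega a+o(1)$. If $p\asymp n$, then $\liminf_np^{-1}\sum_j\{\mathcal R_n(e_j,\varepsilon)-\Omega_{jj}\}>0$.*

Thus the Lin–Wei variance is attainable whenever $p=o(n)$, and is not attainable when $p\asymp n$.

## 4 Numerical study

Table 1 evaluates (4); its entries are values of the formulas, not simulation results. The coordinates in Example 1 are exchangeable, so Theorem 3 applies to each of them. At these censoring rates, robust root-$n$ estimation needs about four subjects per covariate. At the threshold, the optimal variance is still less than three times the Lin–Wei variance.

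**Table 1.** Critical dimension and variance inflation $W_{jj}/\Omega_{jj}$ in Example 1.

| Censoring rate | $p/n_c$ | Inflation at $p/n=0.1$ | Inflation at $p/n=0.2$ | Inflation at $n=n_c$ |
|---|---|---|---|---|
| 15% | 0.260 | 1.20 | 1.62 | 2.94 |
| 30% | 0.263 | 1.18 | 1.53 | 2.70 |
| 50% | 0.248 | 1.16 | 1.51 | 2.41 |

## Appendix

### A.1 Notations

Constants $c,C$ may depend on $K$ and on quantities declared fixed, and $n$ is large. We write $\|\cdot\|_q$ for $L^q$ norms, $\|\cdot\|_*$ for the nuclear norm, $B^*$ for the conjugate transpose, and $(n)_k=n!/(n-k)!$. Norms and inner products of kernels are taken under $P^k$. *Centering* a kernel means applying $f\mapsto f-Pf$ in each argument; it is an orthogonal projection.

We use standard Gaussian tools (Ledoux and Talagrand, 1991; Janson, 1997): Dudley's bound, concentration, the Itô–Nisio theorem, the Poincaré inequality $\|f-\mathbb Ef\|_q\le C\sqrt q\|\nabla f\|_q$, and hypercontractivity $\|f\|_q\le(q-1)^{k/2}\|f\|_2$ for Hilbert-valued polynomials of degree $k$.

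Let $\mathbb B=\mathbb C^p\times\mathbb C^m$ have the norm $\|\beta\|+\sum_l|\lambda_l|$. The map $\psi(z;\cdot):\mathbb B\to\mathbb B$ is entire. By Assumption 1 and Hölder's inequality,
$$
\big\|u\big(\nabla^j\psi(Z;\theta)[y_1,\dots,y_j]\big)\big\|_q\le C \tag{5}
$$
for fixed $j\ge0$ and $q$, bounded $\theta$, unit vectors $y_i$ and unit functionals $u$. The norm of the $\beta$-block of this derivative is at most $C\sqrt p$ in $L^q$. The norm of its $\lambda$-block is at most $C$ in $L^q$.

Call a holomorphic map $\Psi$ *regular at* $\theta_*$ if $\|\theta_*\|\le C$, $\Psi(\theta_*)=0$, $\|\nabla\Psi(\theta_*)^{-1}\|\le C$, and $\|\Psi\|\le C$ on the unit ball around $\theta_*$. Let $\mathcal H$ be the space of bounded holomorphic maps from this ball to $\mathbb B$, with the supremum norm. Cauchy's estimates and the contraction principle show that, for $\|G\|_{\mathcal H}\le c$, the map $\Psi+G$ has a unique zero near $\theta_*$. This zero is within $C\|G\|_{\mathcal H}$ of $\theta_*$ and is holomorphic in $G$, and the inverse Jacobian there is bounded.

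Let $D^k\theta(z_1,\dots,z_k)$ be the $k$-th derivative of the zero in the directions $\psi(z_i;\cdot)$. Writing $y_S=D^{|S|}\theta(z_i:i\in S)$, implicit differentiation gives
$$
-\nabla\Psi\,y_S=\sum_{i\in S}\sum_{\Pi\vdash S\setminus\{i\}}\nabla^{|\Pi|}\psi(z_i)[y_B:B\in\Pi]+\sum_{\Pi\vdash S,\ |\Pi|\ge2}\nabla^{|\Pi|}\Psi[y_B:B\in\Pi], \tag{6}
$$
where $\Pi$ runs over set partitions. By (6), derivatives in directions $P(h_i\psi)$ are the integrals of $D^k\theta$ against $\prod_ih_i(z_i)\,dP^k$. For $\Psi=P\psi$, centering $a^TD^k\beta$ gives $f_k$.

### A.2 Technical Lemmas

**Lemma 4.** *(a) For complex $\gamma$ within distance $c$ of $[0,1]$, the map $\Psi_\gamma(\theta)=\gamma P\psi(\theta)-(1-\gamma)\theta$ is regular at a point $\theta_\gamma$. This point is holomorphic in $\gamma$, equals $0$ at $\gamma=0$, and equals $(\beta^m,\lambda^m)$ at $\gamma=1$.*

*(b) We have $\|\beta^m-\beta_0\|+\sup_t|\Lambda_{\lambda^m}(t)-\Lambda_0(t)|\le C/m$, and $\|\mathbb E(D\beta\,D\beta^T)-\Omega\|\le Cm^{-1/2}$ for $\Psi=P\psi$.*

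*(c) If $|dP'/dP-1|\le c$, then $\beta_0(P')$ exists and $\|\beta^m(P')-\beta_0(P')\|\le C/m$.*

*Proof.* For $\gamma\in[0,1]$, the $\lambda$-equations give $\lambda_l=\gamma PN_l/\{1-\gamma+\gamma\mu_0(t_l;\beta)\}$. The remaining equation is $\nabla l_\gamma=0$, for the convex function
$$
l_\gamma(\beta)=\tfrac12(1-\gamma)\beta^T\beta-\gamma\mathbb E(\Delta X^T\beta)+\gamma\sum_lPN_l\log\{1-\gamma+\gamma\mu_0(t_l;\beta)\}.
$$
For bounded real $\beta$, Cauchy–Schwarz gives $\mu_0\ge P(Y=1)^2/\mathbb Ee^{-X^T\beta}\ge c$. Within complex distance $c$ of such $\beta$, we thus have $\operatorname{Re}\mu_0\ge c$, and $\mu_0$ is bounded and has total variation at most $C$ in $t$. Since $PN_l\le K/m$, it follows that $|l_\gamma-l|\le C(1-\gamma+1/m)$ there.

By Cauchy's estimates, for $\gamma\ge1-c$ the function $l_\gamma$ has a unique minimizer, within $C(1-\gamma+1/m)$ of $\beta_0$, with Hessian $\succeq cI$. For $\gamma\le1-c$ it is strongly convex with bounded gradient at $0$, so its minimizer is again bounded.

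The $\lambda\lambda$-block of $-\nabla\Psi_\gamma$ is diagonal with entries at least $c$, and its Schur complement is $\nabla^2l_\gamma$. This proves regularity on $[0,1]$. The local holomorphic extensions in $\gamma$ agree on overlaps, because the real zero is unique. This proves (a).

The first bound in (b) follows from the same variation estimate. For the second, the profile loss of a measure $\nu$ is $-\beta^T\nu(\Delta X)+\sum_l\nu(N_l)\log\nu(R_le^{X^T\beta})$. Its derivative in the direction $\delta_z$ is
$$
\ell(z;\beta,\nu)=-\Delta x^T\beta+\sum_lN_l\log\nu(R_le^{X^T\beta})+e^{x^T\beta}\sum_l\frac{R_l\,\nu(N_l)}{\nu(R_le^{X^T\beta})}. \tag{7}
$$
Hence $D\beta=-(\nabla^2l_1)^{-1}\nabla_\beta\ell$, and $-\nabla_\beta\ell$ is the grouped version of $v$. For a unit vector $u$, the function $u^T\bar x$ is bounded and has bounded variation. So the two versions of $u^Tv$ differ by at most $Cm^{-1/2}$ in $L^2$.

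For (c), changing $P$ to $P'$ changes $l$ by at most $C\|dP'/dP-1\|_\infty$ on a complex ball around $\beta_0$. The preceding argument therefore applies to $P'$. ∎

**Lemma 5.** *Let $\widetilde{\mathcal S}(V)=\widetilde\Omega+\widetilde B\,\mathbb E\{|\widetilde w|^2(e^{X^TVX}-1)XX^T\}\widetilde B^*$, where $\widetilde\Omega\succeq0$ and $\|\widetilde\Omega\|,\|\widetilde B\|,\|\widetilde w\|_q\le C$ for each fixed $q$. Let $\widetilde V(t)=\sum_kt^k\widetilde V_k$ formally solve $V=t\widetilde{\mathcal S}(V)$, with partial sums $S_j(t)$.*

*(a) We have $\widetilde V_k\succeq0$ and $S_{j+1}(t)\preceq t\widetilde{\mathcal S}(S_j(t))$. If the series converges at $t>0$, its sum is a solution. If $\bar V\succeq0$ is a supersolution, meaning $\bar V\succeq t\widetilde{\mathcal S}(\bar V)$, then the series converges and $\widetilde V(t)\preceq\bar V$.*

*(b) There is $c_0>0$ such that, if $V\succeq0$, $\|V\|\le c_0$ and $\operatorname{tr}V\le s$, then $\mathbb Ee^{4X^TVX}\le2e^{Cs}$ and $\|\widetilde{\mathcal S}(V)-\widetilde\Omega\|\le Cse^{Cs}$.*

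*(c) $\|\widetilde V_k\|\le C^kd^{k-1}$.*

*Proof.* The map $\widetilde{\mathcal S}$ preserves order, and the exponential has positive coefficients. So (a) follows by induction and monotone convergence.

For (b), we may take $V$ real. Write $e^{4X^TVX}=\mathbb E_g\exp(\sqrt8\,g^TV^{1/2}X)$ with $g\sim\mathcal N(0,I)$, and integrate over $X$ first. This gives the first bound. The second follows from $e^y-1\le ye^y$, $\|X^TVX\|_q\le Cs$ and Hölder's inequality.

By (b), $I/d$ is a supersolution at $t=c/d$, which gives (c). ∎

We now introduce the Gaussian perturbation. Let $(h_i)$ be an orthonormal basis of real $L^2(P)$. Let $\xi_i$ be independent standard complex Gaussian variables, with $\mathbb E|\xi_i|^2=1$. For a regular $\Psi$, put
$$
G=d^{-1/2}\sum_i\xi_iP(h_i\psi)\in\mathcal H .
$$
For a holomorphic function $\Phi$ near $0\in\mathcal H$, let $\Phi_k$ be its homogeneous Taylor term of degree $k$, evaluated at $G$. This is a polynomial in $\xi$, defined whether or not $G$ is small. Let $\partial$ denote the gradient in $\xi$.

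Checking on monomials gives the usual identities (Bargmann, 1961). Terms of different degrees are orthogonal, and
$$
k\,\mathbb E\,\Phi_k\overline{\Phi'_k}=\mathbb E\langle\partial\Phi_k,\partial\Phi'_k\rangle,\qquad \mathbb E\,\xi_i\Phi_k\overline{\Phi'_l}=\mathbb E\,\Phi_k\overline{\partial_i\Phi'_l}. \tag{8}
$$
We write $A_k\lesssim b$ if $\|A_k\|_q\le C_q^{k+1}b$ for every fixed $q$ and all $k\le\log n$. By Hölder's inequality, such bounds multiply under products of power series.

**Lemma 6.** *Let $\rho=1+\|G\|_{\mathcal H}$. Then $\|\rho\|_q\le C$ for all $q\le d$. If $\Phi$ is holomorphic, takes values in a Banach space, and is bounded by $C$ on the ball of radius $c$ in $\mathcal H$, then*
$$
\|\partial^j\Phi_k\|_{\rm op}\le C(C\rho)^kd^{-j/2},\qquad j=0,1,2. \tag{9}
$$
*If $\Phi$ is scalar, then $\Phi_k\lesssim d^{-1/2}$ for $k\ge1$. Moreover, for every regular $\Psi$,*
$$
\|a^TD^k\beta\|_2^2\le k!\,C^kd^{k-1},\qquad 1\le k\le d/2. \tag{10}
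$$

*Proof.* The quantity $\sqrt d\|G\|_{\mathcal H}$ is the supremum of a Gaussian process indexed by $\theta$ in a unit ball and by unit functionals $u$. By (5), its $L^2$ increments are Lipschitz in $(\theta,u)$. The index set has covering numbers at most $(C/\epsilon)^{4d}$, so Dudley's bound gives $\mathbb E\|G\|_{\mathcal H}\le C$. Also $\|P(h\psi)\|_{\mathcal H}\le C\|h\|_2$, so concentration gives $\|\rho\|_q\le C(1+\sqrt{q/d})$.

By the Itô–Nisio theorem, the series for $G$ converges in every $L^q(\mathcal H)$. Identities for finitely many $\xi_i$ therefore pass to the limit.

Cauchy's inequality and homogeneity give $\|\Phi_k(G)\|\le C(C\|G\|_{\mathcal H})^k$ for *every* $G\in\mathcal H$. Applying Cauchy's inequality again in the directions $P(h\psi)$, $\|h\|_2\le1$, gives (9). The scalar bound follows from the Poincaré inequality.

Finally, for $\Phi=a^T\beta$,
$$
\frac{\|a^TD^k\beta\|_2^2}{k!\,d^k}=\mathbb E|\Phi_k|^2=\frac1k\mathbb E\|\partial\Phi_k\|^2\le\frac{C^k}d .\qquad∎
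$$

A *tree kernel* of order $k$ is specified by a tree on $\{1,\dots,k\}$ and, at each vertex $i$, a multilinear form $A_i(z)$ with one argument in $\mathbb R^p$ for each incident edge. We require $\|A_i(Z)[u_1,u_2,\dots]\|_q\le C$ for unit vectors and each fixed $q$. The kernel is obtained by contracting $A_1(z_1),\dots,A_k(z_k)$ along the edges. A *flattening* of a kernel is the operator between $L^2$ spaces obtained by splitting its arguments into two nonempty groups.

**Lemma 7.** *Fix $k$ and $q$. A tree kernel has $L^q$ norm at most $Cp^{(k-1)/2}$, and its flattenings have norm at most $Cp^{(k-2)/2}$. The function $f_k$ is a sum of at most $C$ tree kernels with $PA_i=0$, plus a remainder of $L^q$ norm at most $Cp^{(k-2)/2}$.*

*Proof.* Root the tree and contract from the leaves. Each non-root vertex sends a vector to its parent. The inputs of a vertex are independent of each other and of its own variable. So each non-root vertex contributes a factor $C\sqrt p$ to the $L^q$ norm, and the root contributes $C$.

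For a flattening, choose an edge $\{i,j\}$ joining the two groups, and condition on all variables except $z_i,z_j$. The resulting operator has norm at most $CB$, where $B$ is the product of the norms of the vectors entering $i$ and $j$ along other edges. We have $\|B\|_2\le Cp^{(k-2)/2}$. Cauchy–Schwarz and the independence of the two groups give the claim.

Iterating (6) writes $a^TD^k\beta$ as a sum over boundedly many rooted trees. Their vertices are either *observed*, carrying a derivative of $\psi(z_i)$ with each $i$ occurring once, or *averaged*, carrying a bounded multilinear map.

Choose an observed vertex with no observed ancestor as the new root. Merge each averaged vertex and each inverse Jacobian into its nearest observed ancestor, or into the new root if it has none. Merge $a$ into the new root as well. We obtain a tree on $\{1,\dots,k\}$ whose non-root vertices send vectors in $\mathbb B$.

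Split each such vector into its two blocks. A $\lambda$-block contributes $C$ rather than $C\sqrt p$, so every term containing one belongs to the remainder. The remaining term is a tree kernel by (5). Centering replaces $A_i$ by $A_i-PA_i$. ∎

The next lemma derives the sandwich equation. Let $p\asymp n$ and
$$
\Psi=P\{(1+g)\psi\}+(\tau a,0),\qquad \|g\|_\infty\le\varepsilon,\quad|\tau|\le\varepsilon, \tag{11}
$$
where $g$ and $\tau$ are complex and $\varepsilon$ is small. Then $\Psi$ is regular at a point $(\beta_*,\lambda_*)$ within $C\varepsilon$ of $(\beta^m,\lambda^m)$. Let $\delta_k$ be the homogeneous terms of $\delta=\beta-\beta_*$, and let $M_k(x)$ be those of $e^{x^T\delta}$. Put $\Gamma_k=\mathbb E\delta_k\delta_k^*$ and $w_*=e^{X^T\beta_*}\Lambda_{\lambda_*}(Y)$.

**Lemma 8.** *There is a triple $(\widetilde\Omega,\widetilde B,\widetilde w)$ within $C\varepsilon+o(1)$ of $(\Omega,\Sigma^{-1},w)$, in operator and $L^q$ norms, and equal to it when $g=0$ and $\tau=0$, such that*
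$$
\|\Gamma_k-d^{-k}\widetilde V_k\|_*\lesssim n^{-1/6},\qquad \mathbb E_\xi|M_k(X)|^2-d^{-k}[t^k]e^{X^T\widetilde V(t)X}\lesssim n^{-1/6}.
$$

*Proof. Step 1: second moments of $M_k$.* Let $Z'$ be an independent copy of $Z$, and let $(x,y)$ be $(X,X)$ or $(X,X')$. Assumption 1 gives $\|\,\|X\|\,\|_q\le C\sqrt d$ for $q\le d$. We have
$$
M_k(x)=\sum_{i\ge1}\frac1{i!}\sum_{k_1+\dots+k_i=k}\ \prod_{j\le i}x^T\delta_{k_j},\qquad k\ge1.
$$
For fixed $x$, (9) and the Poincaré inequality give $\|x^T\delta_j\|_{iq}\le C^j\sqrt{iq}\,\|x\|/\sqrt d$. Hence $M_k(X)\lesssim1$.

Put $r_k(x,y)=\mathbb E_\xi M_k(x)\overline{M_k(y)}$. By (8),
$$
kr_k=\sum_{j,l\ge1}\mathbb E_\xi\big\{\langle\partial x^T\delta_j,\partial y^T\delta_l\rangle M_{k-j}(x)\overline{M_{k-l}(y)}\big\}.
$$
The inner product has mean $1(j=l)\,j\,x^T\Gamma_jy$. By (9) and the Poincaré inequality, its standard deviation is at most $C^{j+l}\|x\|\|y\|d^{-3/2}$. So
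$$
kr_k-\sum_jj(x^T\Gamma_jy)r_{k-j}\lesssim d^{-1/2}.
$$
Let $f(t)=\sum_jt^jx^T\Gamma_jy$. Since $\|\Gamma_j\|\le C^j/d$, the coefficients of $e^{\pm f}$ are $\lesssim1$. Solving the recursion with the integrating factor $e^{-f}$ gives
$$
r_k(x,y)-[t^k]e^{f(t)}\lesssim d^{-1/2}. \tag{12}
$$
Since $X^T\Gamma_jX'\lesssim d^{-1/2}$, it follows that $r_k(X,X')\lesssim d^{-1/2}$ for $k\ge1$.

*Step 2: the equation for $\delta_k$.* Put $A_*=P\{(1+g)w_*XX^T\}$. For $k\ge2$, the $\beta$-block of $\Psi+G=0$ gives $A_*\delta_k=I_k-II_k+III_k$, where
$$
I_k=-d^{-1/2}\sum_i\xi_iy_i,\quad y_i=P\{h_iw_*M_{k-1}(X)X\},\qquad II_k=P[(1+g)w_*X\{M_k(X)-X^T\delta_k\}].
$$
Here $III$ is the change in this block when $\lambda_*$ is replaced by $\lambda$. It is a bounded holomorphic operator applied to $\lambda-\lambda_*$.

For any signs, $\sum_l\pm\lambda_l$ is a bounded holomorphic scalar. Averaging over random signs in Lemma 6 shows that the nonconstant homogeneous terms of $\lambda$ have Euclidean norm $\lesssim d^{-1/2}$. Their $\ell_1$ norm is thus $\lesssim\sqrt{m/d}$, and $III_k\lesssim n^{-1/6}$.

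Next, $\partial II_k=\sum_{1\le j<k}H_j\,\partial\delta_{k-j}$, with $H_j=P\{(1+g)w_*M_j(X)XX^T\}$. By Step 1,
$$
\mathbb E\|H_j\|_{\rm HS}^2\le C\,\mathbb E\{|w_*(Z)w_*(Z')|(X^TX')^2|r_j(X,X')|\}\lesssim d^{1/2}.
$$
Hypercontractivity and (9) give $\|\partial II_k\|_{\rm HS}\lesssim d^{-1/4}$. By (8), $\|II_k\|_2\lesssim d^{-1/4}$.

For $I_k$, the second identity in (8) gives
$$
\mathbb EI_kI_k^*=d^{-1}\sum_i\mathbb Ey_iy_i^*+d^{-1}\sum_{i,j}\mathbb E(\partial_jy_i)(\partial_iy_j)^*.
$$
By Parseval's identity, the first term is $d^{-1}\mathbb E\{|w_*|^2r_{k-1}(X,X)XX^T\}$. Write $\partial_z=\sum_ih_i(z)\partial_i$. The trace of the second term against a matrix $T$ with $\|T\|\le1$ is
$$
d^{-1}\mathbb E\big\{(X'^TTX)\,w_*(Z)\overline{w_*(Z')}\ \partial_{Z'}M_{k-1}(X)\ \overline{\partial_ZM_{k-1}(X')}\big\}.
$$
Now $\sqrt d\,\partial_z\delta_j$ is the term of degree $j-1$ of $D\beta(z)$, evaluated at $\Psi+G$. For unit $u$, the map $G\mapsto u^TD\beta$ is bounded and holomorphic with values in $L^q(P)$, by (5). So (9) gives $\partial_{Z'}M_{k-1}(X)\lesssim1$. Since $X'^TTX\lesssim\sqrt d$, the second term has nuclear norm $\lesssim d^{-1/2}$.

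Combining these bounds with $\|\delta_k\|\lesssim1$ and (12), we obtain for $k\ge2$
$$
\Big\|A_*\Gamma_kA_*^*-d^{-1}\mathbb E\Big\{|w_*|^2XX^T\,[t^{k-1}]\exp\Big(\sum_jt^jX^T\Gamma_jX\Big)\Big\}\Big\|_*\lesssim n^{-1/6}. \tag{13}
$$

*Step 3: comparison.* Let $A=\mathbb E(wXX^T)$. Then $A-\Sigma=\int\bar x\bar x^TdF$ is positive semidefinite with trace at most $C$. Hence $\|A^{-1}-\Sigma^{-1}\|_*\le C$. Also $\|A_*-A\|\le C(\varepsilon+1/m)$.

Take $\widetilde\Omega=d\Gamma_1$, $\widetilde B=A_*^{-1}-A^{-1}+\Sigma^{-1}$ and $\widetilde w=w_*$. The second matrix in (13) has operator norm $\lesssim1/d$, so replacing $A_*^{-1}$ by $\widetilde B$ is harmless. When $g=0$ and $\tau=0$, Lemma 4(b) lets us use $(\Omega,\Sigma^{-1},w)$ instead, with the same error.

The matrices $d^{-k}\widetilde V_k$ satisfy the resulting recursion exactly. Let $\epsilon_k=\|\Gamma_k-d^{-k}\widetilde V_k\|_*$. Use $\|X^TBX\|_q\le C\|B\|_*$, Lemma 5(c), and the identity $e^f-e^{\tilde f}=(f-\tilde f)\int_0^1e^{sf+(1-s)\tilde f}ds$. These give
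$$
\epsilon_k\le C^kn^{-1/6}+\sum_{j<k}C^{k-j}\epsilon_j .
$$
Induction proves the first claim. The same identity and (12) prove the second. ∎

### A.3 Proof of Lemma 1

The kernel $D\beta$ is centered, so the first claim follows from Lemma 4(b). The second follows from (10), because centering does not increase norms. ∎

### A.4 Proof of Lemma 2

The $s_k$ are bounded for $k\le k_0$. It therefore suffices to consider, along a subsequence, estimators whose maximal scaled risk $B_n$ is bounded. We may take $\varepsilon$ as small as we wish.

For $Ph=0$ and $\|h\|_\infty\le\varepsilon$, let $\mathfrak m(h)$ be the mean of the estimator under $(1+h)P$. Put $b(h)=\mathfrak m(h)-a^T\beta^m\{(1+h)P\}$. By Lemma 4(c), $|b|\le Cn^{-1/2}$. In this proof $D^k$ denotes derivatives in $h$, represented by $P$-centered kernels.

The Hoeffding decomposition under $(1+h)P$ gives
$$
\sum_{k\le k_0}\frac{(1-\varepsilon)^k\|D^k\mathfrak m(h)\|_2^2}{k!\,n^{k-1}}\le B_n . \tag{14}
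$$
Apply (10) at $(1+\zeta h)P$ for $|\zeta|\le c/\varepsilon$, and use Cauchy's formula in $\zeta$. Together with (14), this gives
$$
\|D^k(\mathfrak m-b)(h)-f_k\|_2\le C\varepsilon n^{(k-1)/2},\qquad \|D^kb(h)\|_2\le Cn^{(k-1)/2}. \tag{15}
$$
We shall construct a random $h$ such that
$$
\mathbb E\langle D^kb(h),f_k\rangle=o(n^{k-1}),\qquad k\le k_0. \tag{16}
$$

Take one of the tree kernels $\mathcal T$ of Lemma 7, of order $k$. Since $D^kb$ is symmetric, we may label its vertices so that each $i\ge2$ has a parent $\mathrm{pa}(i)<i$. Attach independent vectors $U_i\sim\mathcal N(0,I_p/n)$ to the edges $\{\mathrm{pa}(i),i\}$. Let $H_i(z)$ be $A_i(z)$ evaluated at the vectors on its incident edges.

Put $\epsilon_1=n^{-1/4}$ and $\epsilon_{i+1}=\sqrt{\epsilon_i}$, and let $\tau$ be uniform on $[0,\epsilon_1]$. Form
$$
\tau H_1+\sum_{i=2}^k\epsilon_iH_i .
$$
Let $\widetilde h$ be the sum of these functions, built independently for all the tree kernels in $f_1,\dots,f_{k_0}$. Set $h=\chi(\widetilde h)-P\chi(\widetilde h)$, where $\chi$ is smooth, $|\chi|\le\varepsilon/2$, $|\chi'|\le1$, and $\chi(t)=t$ near $0$.

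All fixed moments of the $H_i(Z)$ are bounded. So $\chi'(\widetilde h(Z))\ne1$ with probability smaller than any power of $n$, and by (15) we may replace $\chi'$ by $1$ below.

Return to $\mathcal T$. Let $\mathcal T_j(z_1,\dots,z_j)$ be obtained by contracting the edges among the first $j$ vertices and inserting $U_i$ in the edges that leave them. Thus $\mathcal T_1=H_1$ and $\mathcal T_k=\mathcal T$. Put
$$
J_j=n^{1-j}\,\mathbb E\langle D^jb(h),\mathcal T_j\rangle .
$$
Integrating $\partial b(h)/\partial\tau$ over $\tau$ gives $|J_1|\le Cn^{-1/2}/\epsilon_1=C\epsilon_1$.

For $j<k$, the kernel $\mathcal T_j$ is linear in $U_{j+1}$. Let $\partial_s$ denote differentiation in the $s$-th coordinate of $U_{j+1}$. Gaussian integration by parts gives, up to a negligible error,
$$
J_j=n^{-j}\,\mathbb E\Big\langle D^{j+1}b(h),\sum_{s=1}^p\partial_s\mathcal T_j\otimes\partial_s\widetilde h\Big\rangle .
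$$
Only $H_{j+1}$ and $H_{\mathrm{pa}(j+1)}$ depend on $U_{j+1}$. The first contributes $\epsilon_{j+1}J_{j+1}$. The second has coefficient at most $\epsilon_j$. Given the $U_i$, it produces a tree kernel of order $j+1$ times a product of norms $\|U_i\|$. By Lemma 7 and (15), it contributes $O(\epsilon_j)$.

Hence $J_j=\epsilon_{j+1}J_{j+1}+O(\epsilon_j)$. By induction, $|J_k|\le C\epsilon_k\to0$. The remainder in Lemma 7 is negligible by (15), so (16) holds.

Put $S=\sum_{k\le k_0}s_k$. By (14)–(16) and Cauchy–Schwarz,
$$
S-C\varepsilon-o(1)\le\mathbb E\sum_{k\le k_0}\frac{\langle D^k\mathfrak m(h),f_k\rangle}{k!\,n^{k-1}}\le(1-\varepsilon)^{-k_0/2}\sqrt{B_nS}.
$$
Since $c\le S\le C$ and $\varepsilon$ is arbitrarily small, $B_n\ge S-o(1)$. ∎

### A.5 Proof of Theorem 1

By Lemma 5(a), $t_c=1/n_c$ is the radius of convergence of $V(t)$, and $V(t)$ is the minimal solution wherever it converges. By Lemma 5(b), $I/p$ is a supersolution at $t=c/p$. So $t_c\ge c/p$.

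Fix $0<t<t_c$, and write $V=V(t)$ and $y=X^TVX$. Define
$$
\mathcal LB=t\,\Sigma^{-1}\mathbb E\{w^2e^y(X^TBX)XX^T\}\Sigma^{-1}.
$$
The matrix $U=\sum_kkt^kV_k$ satisfies $U=V+\mathcal LU$ and $U\succeq V\succeq t\Omega\succ0$. Hence $\mathcal L$ is finite on symmetric matrices, and $0\preceq\mathcal L^jV\preceq U$ for all $j$.

The operator $\mathcal L$ is self-adjoint and positive semidefinite for the inner product $\langle B,B'\rangle=\operatorname{tr}(\Sigma B\Sigma B')$. Since the iterates $\mathcal L^jV$ are bounded, $V$ has no component on eigenvalues above $1$. Thus $\langle V,\mathcal LV\rangle\le\langle V,V\rangle$. Substituting $V=t\mathcal S(V)$ on the right gives
$$
\mathbb E\{w^2y(ye^y-e^y+1)\}\le\operatorname{tr}(\Sigma V\Sigma\Omega)\le C\operatorname{tr}V .
$$
As $ye^y-e^y+1\ge y^2/2$, we get $\mathbb E(w^2y^3)\le C\operatorname{tr}V$. On the other hand, $\mathbb E(wXX^T)\succeq\Sigma$, so Hölder's inequality gives
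$$
c\operatorname{tr}V\le\mathbb E(wy)\le\{\mathbb E(w^2y^3)\}^{1/3}(\mathbb Ew^{1/2})^{2/3}.
$$
Therefore $\operatorname{tr}V(t)\le C$. Since $V\succeq t\Omega$, also $t_c\le C/p$.

As long as $\|V(t)\|\le c_0$, Lemma 5(b) gives $\|V(t)\|\le Ct\le C/p$. For large $p$, continuity in $t$ extends this to all $t<t_c$. By monotone convergence,
$$
\operatorname{tr}V(t)\le C,\qquad\|V(t)\|\le Ct,\qquad 0\le t\le t_c. \tag{17}
$$
So (1) is solvable at $n_c$. Lemma 5(b) with $s=Cp/n$ gives the upper bound on $W$.

Finally, $W-\Omega\succeq V_2/n$, where $V_2=\Sigma^{-1}\mathbb E\{w^2(X^T\Omega X)XX^T\}\Sigma^{-1}$. We have $\operatorname{tr}V_2\ge c\{\mathbb E(w\|X\|^2)\}^2\ge cp^2$. ∎

### A.6 Proof of Lemma 3

(i) Take $g=0$ and $\tau=0$ in (11). Then $\|e_j^TD^k\beta\|_2^2/k!=d^k(\Gamma_k)_{jj}$. The functional $\beta^m(\nu)$ is unchanged when $\nu$ is rescaled. So integrating one argument of $D^k\beta$ against $P$ gives $-(k-1)D^{k-1}\beta$. By (10), centering changes $e_j^TD^k\beta$ by $O(d^{(k-2)/2})$ in $L^2$. The claim follows from Lemma 8, since $\sum_j|B_{jj}|\le\|B\|_*$.

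(ii) Let $\varrho=\sqrt{1+\eta}$ and $\bar V=V(\varrho^2/n)$. Fix a small $\varepsilon=\varepsilon_1$ in (11). By (17), Lemma 5(b) and $\Omega\succeq cI$,
$$
\widetilde{\mathcal S}(\bar V)\preceq\mathcal S(\bar V)+\{C\varepsilon_1+o(1)\}I\preceq\varrho\,\mathcal S(\bar V).
$$
So $\bar V$ is a supersolution for $\widetilde{\mathcal S}$ at $t=\varrho/n$, and $\widetilde V(\varrho/n)\preceq\bar V$. All coefficients are nonnegative, so Lemmas 8 and 5(b) give
$$
(d/n)^k\,\mathbb E\{|X^T\delta_k|^2+|w_*M_k(X)|^2\}\le C\varrho^{-k}+C^kn^{-1/6}. \tag{18}
$$

To transfer this bound to the direction $a$, we use the tilt $\tau$. Let $\nu=(1+g+h)P$, where $h$ is the perturbation. The zero of (11) perturbed by $P(h\psi)$ makes the gradient of the profile loss of $\nu$ equal to $\tau a$. If $H$ is the symmetric Hessian of that loss, then $d\beta/d\tau=H^{-1}a$ and $D\beta=-H^{-1}\nabla_\beta\ell$. Hence
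$$
a^TD\beta(z)=-\frac d{d\tau}\,\ell(z;\beta,\nu). \tag{19}
$$
The last sum in (7) equals $\Lambda_\lambda(Y)$. At each value of $Y$, both this sum and $\log\nu(R_le^{X^T\beta})$ are bounded holomorphic scalar functions of $G$. For the latter, note that $-\nu(R_le^{X^T\beta})$ is a diagonal entry of $\nabla(\Psi+G)$. By Lemma 6, for $k\ge1$ the homogeneous terms of $\ell$ satisfy
$$
\ell_k+\Delta X^T\delta_k-w_*M_k(X)\lesssim d^{-1/2}.
$$
The term of degree $k$ on the left of (19) has squared $L^2$ norm $\|a^TD^{k+1}\beta\|_2^2/(k!\,d^k)$. Apply Cauchy's formula on $|\tau|=\varepsilon_1$ and use (18). For a small $c$, we obtain
$$
\frac{\|a^TD^k\beta\{(1+g)P\}\|_2^2}{k!\,n^{k-1}}\le C\varrho^{-k},\qquad k\le c\log n,\quad\|g\|_\infty\le\varepsilon_1. \tag{20}
$$
The case $g=0$ proves (ii). ∎

### A.7 Proof of Theorem 2

*Bias and variance.* For $|\zeta|\le r$, we have $|\operatorname{Im}\varphi|\le\pi\alpha/2$ and $-\alpha\log2\le\operatorname{Re}\varphi\le1+\alpha$. Choose $\alpha$ so that this region lies in the neighborhood of Lemma 4(a).

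The $k$-th derivative kernel of $Q$ at $P$ is a partial sum, at $\zeta=1$, of the Taylor series of $\gamma^ka^TD^k\beta$ evaluated at $\Psi_\gamma$ with $\gamma=\varphi(\zeta)$. Since $r^{-L}\le1/n$, Cauchy's formula and (10) give
$$
|Q(P)-a^T\beta^m|\le C/n,\qquad\|D^kQ(P)-a^TD^k\beta\|_2^2\le n^{-2}k!\,C^kd^{k-1}. \tag{21}
$$
With Lemma 4(b), the bias of $\widehat b$ is $O(n^{-2/3})$.

For probability measures $\nu$, write $Q(\nu)=Q(P)+\sum_{k=1}^LQ_k(\nu)$. Here $Q_k(\nu)=\int\widetilde f_k\,d\nu^k/k!$, and $\widetilde f_k$ is $D^kQ(P)$ centered. The statistics $\mathcal U[Q_k]$ are orthogonal, with variances $\|\widetilde f_k\|_2^2/\{k!(n)_k\}$. Also $(n)_k/n^k\to1$ uniformly for $k\le2L$.

By Lemma 1 and (21), we can choose $\kappa_0$ so that $n\mathbb E\,\mathcal U[Q_k]^2\le C4^{-k}$. This proves the risk formula. The kernel of $Q_kQ_l$ is centered too, so
$$
n^2\,\mathbb E\,\mathcal U[Q_kQ_l]^2\le C\binom{k+l}k4^{-k-l}\le C2^{-k-l}. \tag{22}
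$$
Since $\widehat\sigma^2=n\sum_{k,l\ge1}\{\mathcal U[Q_k]\mathcal U[Q_l]-\mathcal U[Q_kQ_l]\}$, it remains to treat fixed $k$ and $l$. For these, (21) lets us replace $\widetilde f_k$ by $f_k$.

*Normality.* We use the method of moments, in the spirit of de Jong (1990). Let $g_k=n^{(1-k)/2}f_k$ and
$$
A_k=\frac{n^{-k/2}}{k!}\sum g_k(Z_{i_1},\dots,Z_{i_k}),
$$
where the sum is over distinct indices. Then $\sqrt n\,\mathcal U[Q_k]-A_k\to0$ in $L^2$. By Lemma 7, the $g_k$ have bounded $L^q$ norms, and their flattenings have norm $O(n^{-1/2})$.

Expand $\mathbb E\prod_jA_{k_j}$ according to the pattern of coinciding indices. An index occurring once gives zero. A pattern with $b$ distinct indices contributes $O(n^{b-\sum_jk_j/2})$. Thus only pairings remain.

The integral of a pairing is at most the product of the $L^2$ norms of its kernels, by repeated use of Cauchy–Schwarz. Suppose two kernels share some indices, but not all the indices of both. Contracting them first and using a flattening shows that the integral is $O(n^{-1/2})$.

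So only complete matchings of kernels of equal order survive. These give the moments of independent $\mathcal N(0,s_k)$ variables. Passing to subsequences along which the $s_k$ converge proves asymptotic normality with variance $\sigma_n^2$.

*Variance estimation.* Up to an error tending to zero in $L^1$, the $(k,l)$ term of $\widehat\sigma^2$ is the part $O_{kl}$ of the double sum $A_kA_l$ in which the two tuples overlap. The same count gives
$$
\mathbb EO_{kl}=1(k=l)s_k+o(1),\qquad \mathbb EO_{kl}^2=1(k=l)s_k^2+o(1).
$$
Hence $\widehat\sigma^2=\sigma_n^2+o_P(1)$.

*Computation.* By (2), $a^T\beta(\gamma;\nu)=\sum_{k\ge1}\{\gamma/(1-\gamma)\}^kT_k(\nu)$, with $T_k$ homogeneous of degree $k$. So $Q=\sum_{k\le L}q_kT_k$, with explicit coefficients satisfying $|q_k|\le C^L$. Put $T_0=1$. Cauchy's formula near $\gamma=0$, (10), and the calculation in (22) give $\mathbb E\,\mathcal U[T_kT_l]^2\le C^L$ for $0\le k,l\le L$.

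Give the observations independent uniform colors $c(i)\in\{1,\dots,2L\}$. Let $o_1,\dots,o_{2L}$ be commuting variables with $o_j^2=0$. They generate an algebra of dimension $4^L\le n^C$. Put $\widehat\nu=\sum_io_{c(i)}\delta_{Z_i}$. Then $L$ iterations of $\theta\leftarrow\widehat\nu\psi(\theta)$ from $\theta=0$ compute all the $T_k(\widehat\nu)$.

The sum of the coefficients of $T_k(\widehat\nu)T_l(\widehat\nu)$ is the sum of the kernel of $T_kT_l$ over tuples with distinct colors. Divide it by $(n)_{k+l}$ and by the probability that a tuple has distinct colors, which is at least $e^{-2L}$. Given the data, the result is unbiased for $\mathcal U[T_kT_l]$.

Its second moment is at most $e^{4L}\mathbb E\,\mathcal U[T_kT_l]^2\le n^C$, because two evaluations of a symmetric kernel always have nonnegative expected product. Averaging over $n^{C'}$ colorings therefore approximates $\mathcal U[Q]$ and $\mathcal U[Q^2]$ with mean squared error at most $n^{-4}$. ∎

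### A.8 Proof of Theorem 3 and Corollary 1

(i) Lemmas 2 and 3(ii) show that $\sigma_n^2=O(1)$ and $\mathcal R_n\ge\sigma_n^2-o(1)$.

For the upper bound, let $L'=\lfloor c\log n\rfloor$ with $c$ as in (20). Use the estimator $\mathcal U[Q']$, where $Q'$ is the Taylor polynomial of order $L'$ of $a^T\beta^m$ at $P$. Let $P'=(1+g)P$ with $\|g\|_\infty\le\varepsilon\le\varepsilon_1/2$. Apply Cauchy's formula along $(1+\zeta g)P$ on the circle $|\zeta|=\varepsilon_1/\varepsilon$.

The bias is at most $C(\varepsilon/\varepsilon_1)^{L'}+C/m$, which is $o(n^{-1/2})$ for a small fixed $\varepsilon$. By (20), the kernel $D^kQ'(P')$ differs from $a^TD^k\beta(P)$ by at most $C\varepsilon(k!\,n^{k-1}\varrho^{-k})^{1/2}$ in $L^2(P^k)$. Passing to centering and norms under $P'$ increases squared norms by at most the factor $(1+\varepsilon)^k$. Hence, for small $\varepsilon$,
$$
n\operatorname{Var}_{P'}\mathcal U[Q']\le\{1+o(1)\}\sum_{k\le L'}(1+\varepsilon)^k\big(\sqrt{s_k}+C\varepsilon\varrho^{-k/2}\big)^2\le\sigma_n^2+C\varepsilon+o(1).
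$$
This proves the first limit.

By (17), $n^{1-k}V_k\preceq C(1+\eta)^{-k}I$. Since $W=\sum_kn^{1-k}V_k$, the second limit follows from Lemma 3.

(ii) Put $t=1/n$, and let $S_j$ be the partial sums of $V$. We claim that for each $B$ there is a fixed $k_0$ such that $\operatorname{tr}S_{k_0}(t)>B$ for all large $n$.

Suppose $\operatorname{tr}S_{k_0}(t)\le B$. Induction with Lemma 5(a) and (b) gives $\|S_j(t)\|\le C_Bt$ for $j\le k_0$, and $\|t\mathcal S(S_{k_0}(t))\|\le C_Bt$. The constant $C_B$ does not depend on $k_0$.

Let $\varsigma=(1-\eta)^{1/3}$ and $\bar V=S_{k_0}(\varsigma t)$, so that $\bar V\succeq\varsigma t\Omega$. The series $u\mapsto u\mathcal S(S_{k_0}(u))$ has positive semidefinite coefficients, which agree with those of $S_{k_0}$ up to order $k_0$. So, for $k_0$ large in terms of $B$ and $\eta$,
$$
\varsigma t\,\mathcal S(\bar V)\preceq\bar V+C_Bt\varsigma^{k_0}I\preceq\bar V/\varsigma .
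$$
Thus $\bar V$ is a supersolution at $\varsigma^2t>t_c$, which contradicts Lemma 5(a). This proves the claim.

By Lemmas 2 and 3(i),
$$
\frac1p\sum_j\mathcal R_n(e_j,\varepsilon)\ge\frac np\operatorname{tr}S_{k_0}(1/n)-o(1)\ge cB-o(1).
$$
Since $B$ is arbitrary, (ii) follows.

The first two claims of Corollary 1 follow from Lemmas 1 and 2. The last follows from Lemmas 2 and 3(i) with $k_0=2$, because $\operatorname{tr}V_2\ge cp^2$. ∎
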